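# The rate of adaptation in sexual Wright–Fisher populations: The case of free recombination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-parent Wright–Fisher model with infinitely many unlinked loci, in which beneficial mutations have a fixed rate and a fixed effect. We prove that the long-run number of substitutions per generation is $(\log N)^{1+o(1)}$ as the population size $N$ tends to infinity. More precisely, it lies between $c\log N/\log\log N$ and $\log N\cdot\exp(3\sqrt{\log\log N})$. The ratio of the sexual to the asexual rate therefore tends to infinity, but more slowly than every positive power of $\log N$. The proofs assume neither linkage equilibrium nor a Gaussian fitness distribution.

## 1 Introduction

How fast a large population can accumulate beneficial mutations, and how much sex helps, are questions that go back to Fisher (1930) and Muller (1932); see Park et al. (2010) for the history. Suppose that each of $N$ individuals acquires mutations of selective advantage $s$ at rate $U$. Without interference, the branching argument of Haldane (1927) gives each mutation a fixation probability of about $2s$. The number of substitutions per generation would then be
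$$\Lambda_N\approx 2NUs .$$
Crow and Kimura (1965) took such linear growth in $N$ to describe sexual populations.

However, even unlinked mutations interfere, because each adds to the heritable variance in fitness that the others experience. Neher et al. (2010) combined a branching approximation with a Gaussian travelling wave and predicted logarithmic growth in $N$ for several models of recombination. For the Wright–Fisher model with unlinked loci and small $s$, Weissman and Barton (2012) argued that a variance $v$ in log fitness multiplies the fixation probability by $e^{-4v}$. With $v\approx s\Lambda_N$ this gives
$$\Lambda_N\approx 2NUs\,e^{-4s\Lambda_N},\tag{1}$$
whose solution is of order $\log N$. These derivations are not rigorous. They presuppose a steady, nearly Gaussian fitness distribution and weak correlations between loci. Does the stochastic model itself follow a logarithmic law?

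Our main result is that, for fixed $s$ and $U$, it does so at the level of the exponent:
$$\Lambda_N=(\log N)^{1+o(1)}.\tag{2}$$

The asexual counterpart of (2) is known in a Moran model. Yu et al. (2010) proved the lower bound $(\log N)^{1-\delta}$ for every $\delta>0$, and Kelly (2013) proved an upper bound of order $\log N/(\log\log N)^2$; see also Kelly (2015) and Schweinsberg (2017). Rigorous work with recombination has treated two selected loci (Cuthbertson et al., 2012; Udomchatpitak, 2019), or a pedigree with one selected locus (Coron and Le Jan, 2022). For the model studied here we know of no earlier proof that $\Lambda_N\to\infty$, or that $\Lambda_N=o(N)$.

Our bounds also quantify the Fisher–Muller advantage of sex. For two loci with infinitely many alleles each, Park and Krug (2013) found a ratio of speeds close to $2$ in large populations. We show that with infinitely many unlinked loci the ratio diverges, but is only $(\log N)^{o(1)}$.

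We do not determine the exact order of $\Lambda_N$. In particular, it remains open whether $\Lambda_N/\log N$ converges.

## 2 A Wright–Fisher model with selection and recombination

### 2.1 Reproduction

Fix $s\in(0,1)$ and $U>0$, and put
$$\sigma=\log(1+s),\qquad L=\log N.$$
A *genome* is a finite set $g$ of real numbers, the loci at which it carries a mutation. Its fitness is $w(g)=(1+s)^{|g|}$. We write $d(g,g')=|g\triangle g'|$ and $g+j=g\cup\{j\}$.

A *child* of the genomes $a$ and $b$ is formed as follows. At each locus an independent fair coin decides whether it copies $a$ or $b$. It then receives as new mutations the points of a Poisson process of intensity $U$ on $[0,1]$. With $d=d(a,b)$, its number of mutations is thus distributed as
$$\tfrac12(|a|+|b|)+\big(\mathrm{Bin}(d,\tfrac12)-\tfrac d2\big)+\mathrm{Pois}(U).\tag{3}$$

Each generation consists of $N$ individuals, and we use the same symbol for an individual and its genome. Let $\mu_t$ be the uniform distribution on generation $t$, let $W_t=\mu_t(w)$, and call
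$$p_t(i)=\frac{w(i)}{NW_t}$$
the *weight* of individual $i$. Each member of generation $t+1$ independently draws two parents from $p_t\otimes p_t$ and is their child. We write $\mathcal F_t$ for the history up to generation $t$, including the pedigree, and $q_{t+1}$ for the law of a child given $\mathcal F_t$. Unless stated otherwise, all genomes in generation $0$ are empty.

In the *asexual model* each individual draws one parent from $p_t$, copies it, and receives new mutations as above.

Constants $c,C>0$ depend only on $s$ and $U$ and may change from line to line. Throughout, $N$ is large.

### 2.2 The rate of adaptation

Let $M_t$ be the largest value of $|g|$ in generation $t$, and let $D_t$ be the diameter of that generation. Put
$$K_t=\mu_t(|\cdot|),\qquad S_t=p_t(|\cdot|)-K_t,\qquad \omega_t=\sigma^{-1}\log W_t .$$
The relative entropy of $p_t$ with respect to $\mu_t$ is $\sigma(K_t+S_t-\omega_t)$. This, Jensen's inequality and the definitions give
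$$K_t\le\omega_t\le K_t+S_t\le M_t\le\omega_t+L/\sigma,\qquad p_t(|g|\le\omega_t-x)\le e^{-\sigma x}.\tag{4}$$
In particular, $M_t-|g|$ has second moment at most $CL^2$ under $p_t$.

In each step, with probability at least $N^{-2N}e^{-NU}$, all children are unmutated copies of one fittest individual, and the process starts afresh. By the renewal reward theorem, $K_t/t$ and $M_t/t$ converge almost surely to a constant $\Lambda_N$, which is also the long-run rate of fixations. We call it the *rate of adaptation*. The convergence holds in mean as well, since $M_t$ is at most the total number of mutations so far.

Write $\operatorname{av}x_t=\limsup_n n^{-1}\sum_{t<n}x_t$. Since $\mathbb E[K_{t+1}\mid\mathcal F_t]=K_t+S_t+U$, we have
$$\operatorname{av}\mathbb E S_t=\Lambda_N-U.\tag{5}$$
This subsection applies equally to the asexual model, whose rate we denote by $\Lambda_N^{\rm a}$.

## 3 Main result

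**Theorem 1** (Rate of adaptation under free recombination). *Let $s\in(0,1)$ and $U>0$. There is $c>0$ such that, for all large $N$,*
$$c\,\frac{\log N}{\log\log N}\;\le\;\Lambda_N\;\le\;\log N\cdot\exp\big(3\sqrt{\log\log N}\big).$$

Thus the fraction $\Lambda_N/(NU)$ of beneficial mutations that fix is $(\log N)^{1+o(1)}/N$. Combining the theorem with Proposition 4.5 gives the following.

**Corollary 3.1** (The Fisher–Muller advantage). *For all large $N$,*
$$c\log\log N\le \Lambda_N/\Lambda^{\rm a}_N\le\exp\big(4\sqrt{\log\log N}\big).$$

Theorem 1 is proved in Section 5, using the estimates of Section 4. Each of the two bounds takes two steps, which we now outline.

For the *lower bound*, we first show that the population cannot stay close to one genome for $C\log L$ generations. A rare mutation should multiply by $1+s$ per generation, like a supercritical branching process. We follow it from one genetic background to the next, as in Barton (1995) and Neher et al. (2010), weighting individuals by their reproductive values (cf. Barton and Etheridge, 2011). These values depend on the future population. We handle that dependence by truncating them and proving a law of large numbers that is uniform over all possible sequences of future mates. In the second step we show that moving a distance of order $L$ requires a gain of order $L$ in log fitness.

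For the *upper bound*, we use that a parental distance $\Gamma^2L$ permits a gain of order at most $\Gamma L$ per generation. At such distances small advantages are strongly amplified: the extra children due to $n$ extra mutations in a parent pay for shifting its children by order $\Gamma n$ mutations. After about $\log L/\log\Gamma$ generations a single mutation decides which families survive. A coupling turns this into a bottleneck in the pedigree. In the second step we count the mutations that can pass through the bottlenecks.

**Remark 3.2.** The assumption $s<1$ is used only for the lower bound, where it gives the Lipschitz estimate (7). The upper bound holds for every $s>0$.

## 4 Auxiliary results

### 4.1 Estimates on segregation

**Lemma 4.1** (Diversity forces a response). *There are $c_0,C_0>0$ with the following property. If $1\le y\le\frac34L$, $r\ge C_0y$ and $p_t\otimes p_t(d\ge r)\ge e^{-y}$, then with conditional probability at least $1-1/N$,*
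$$\omega_{t+1}\ge\omega_t+c_0\sqrt{ry}.$$

*Proof.* By (4), with probability at least $e^{-y}-2e^{-3y}\ge e^{-y}/2$, the parents of a given child are at distance at least $r$ and both have at least $\omega_t-3y/\sigma$ mutations. The standard lower bound for binomial tails gives
$$\mathbb P\big(\mathrm{Bin}(d,\tfrac12)\ge \tfrac d2+c\sqrt{dy}\big)\ge ce^{-y/8},\qquad 1\le y\le d.$$
So by (3), each child has at least $\omega_t-3y/\sigma+c\sqrt{ry}$ mutations with probability at least $ce^{-9y/8}\ge cN^{-27/32}$. By Chernoff's bound, at least half the expected number of such children are born, with probability at least $1-1/N$. Then $\omega_{t+1}\ge\omega_t+c\sqrt{ry}-Cy$, which suffices if $C_0$ is large. ∎

**Lemma 4.2** (Enlarging a random subset). *Let $\xi$ be a uniform random subset of a set of size $d\ge400L$, and let $1\le n\le\sqrt{dL}$. On the event $|\xi|\le d/2+\sqrt{dL}$, add $n$ further elements to $\xi$, chosen uniformly. The resulting subprobability law has density at most $\exp(10n\sqrt{L/d})$ with respect to the uniform law.*

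*Proof.* Put $x=\sqrt{L/d}\le1/20$. At a set of size $i+n$ with $i\le d/2+xd$, the density is
$$\binom di\Big/\binom d{i+n}=\prod_{l=1}^n\frac{i+l}{d-i-l+1}\le\Big(\frac{1+4x}{1-4x}\Big)^n\le e^{10nx}.\qquad∎$$

### 4.2 Estimates on the diameter

**Definition 4.3.** Generation $t$ is *$R$-wide* if $p_t\otimes p_t(d\ge R)\ge N^{-3/4}$, and *$R$-narrow* otherwise.

For a set $I$ of loci, $M^I_t$ and $D^I_t$ denote $M_t$ and $D_t$ computed after deleting $I$ from all genomes. Weights and narrowness always refer to the full genomes.

**Lemma 4.4** (Narrow generations contract). *Let $R>0$ and a finite set $I$ be $\mathcal F_t$-measurable. There is an $\mathcal F_{t+1}$-measurable $\varepsilon_t\ge0$ such that*
$$M^I_{t+1}\le M^I_t+\varepsilon_t,\qquad D^I_{t+1}\le D^I_t+\varepsilon_t,$$
$$D^I_{t+1}\le\tfrac34D^I_t+R+\varepsilon_t\quad\text{if generation $t$ is $R$-narrow},$$
*and $\mathbb E[\varepsilon_t\mid\mathcal F_t]\le C(\theta D^I_t+L/\theta)$ for all $\theta\in[N^{-1/2},1]$.*

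*Proof.* Measure distances and sizes outside $I$, and condition on the choice of parents. The distance $Y$ between two children is a sum of independent indicators and a $\mathrm{Pois}(2U)$ variable. The total mean of the indicators is the average of the four distances between a parent of one child and a parent of the other. Let $\Delta\le D^I_t$ be the largest such average. For $\theta\le1$,
$$\mathbb E e^{\theta(Y-\Delta)}\le\exp(\theta^2D^I_t+4U\theta).$$
By (3), the same bound holds with $Y-\Delta$ replaced by the size of a child minus $M_t^I$. Summing over children or pairs of children and applying Jensen's inequality, we find that $(D^I_{t+1}-\Delta)_+$ and $(M^I_{t+1}-M^I_t)_+$ have means at most $\theta D^I_t+CL/\theta$.

If generation $t$ is $R$-narrow, there is a ball of radius $R$ whose complement has weight less than $N^{-3/4}$. The event $E$ that some child has both parents outside this ball has probability at most $N^{-1/2}$. Off $E$, one of the four distances is always at most $2R$, so $\Delta\le\frac34D^I_t+R$. Set $E=\emptyset$ in the wide case, and take
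$$\varepsilon_t=(D^I_{t+1}-\Delta)_++(M^I_{t+1}-M^I_t)_++D^I_t\mathbf 1_E.\qquad∎$$

### 4.3 The asexual model

The next result is needed only for Corollary 3.1. It is the Wright–Fisher analogue of the bounds of Kelly (2013, 2015). As in Desai and Fisher (2007), the argument follows the lead $M_t-\omega_t$ of the fittest individual.

**Proposition 4.5** (The asexual rate). *We have $cL/(\log L)^2\le\Lambda_N^{\rm a}\le CL/(\log L)^2$.*

*Proof. Part 1.* Let $n=\lfloor L/(3\log L)\rfloor$ and $n'=\lfloor\sigma n/(5\log L)\rfloor$. If $M_t-\omega_t\le n/2$, each child has, with probability at least $cN^{-1/2}$, a parent above $\omega_t-1/\sigma$ and $n$ new mutations. Otherwise each child has, with probability at least $e^{\sigma n/4}/N$, a fittest individual as parent and $n'$ new mutations. In both cases $M_{t+1}\ge M_t+n'$ with probability at least $1-1/N$. By (4), $(M_t-M_{t+1})_+$ has second moment at most $CL^2$. The Cauchy–Schwarz inequality now gives $\Lambda_N^{\rm a}\ge n'-1$.

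*Part 2.* Let $\theta=\frac12\log L$, $\tau=\lfloor\theta/(4\sigma)\rfloor$ and $\lambda=2L/(\sigma\tau)$. Fix $t$. As long as $\omega_u<M_t-\lambda$, the number of individuals with at least $M_t$ mutations grows in each step by a factor of at least $N^{2/\tau}/2$, except with probability $1/N$. This cannot happen $\tau$ times in a row. Hence $M_t\le\lambda+\max_{t\le u<t+\tau}\omega_u$ with probability at least $1-\tau/N$. By (4),
$$(\omega_{u+1}-\omega_u)_+\le S_u+S_{u+1}+(K_{u+1}-K_u-S_u)_+,$$
and the last term has mean at most $U+1$, because $K_{u+1}$ has conditional variance at most $CL^2/N$. Using (5) and $M_t-\omega_t\le L/\sigma$, we obtain
$$\operatorname{av}\mathbb E[M_t-\omega_t]\le\lambda+\tau(2\Lambda^{\rm a}_N+1)+1 .$$
Let $\Psi_t=\log\mu_t(e^{\theta|\cdot|})\ge\theta K_t$. Since $p_t\le e^{\sigma(M_t-\omega_t)}\mu_t$, Jensen's inequality yields
$$\mathbb E[\Psi_{t+1}\mid\mathcal F_t]\le\Psi_t+\sigma(M_t-\omega_t)+Ue^\theta.$$
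Therefore $\theta\Lambda^{\rm a}_N\le U\sqrt L+2L/\tau+\frac\theta2\Lambda^{\rm a}_N+C\theta$, which gives the upper bound. ∎

## 5 Proof of the main result

If the lower bound in Theorem 1 failed, then $\Lambda_N\log L/L\to0$ along a subsequence. By the Markov property, Lemma 5.2 would then contradict Proposition 5.1. The upper bound is Lemma 5.4, which rests on Proposition 5.3.

### 5.1 Lower bound, first step: rare mutations multiply

Put
$$A=\frac{1+s}{1-s},\qquad\eta=\frac1{20},\qquad\delta=\frac{\eta}{4\log A},\qquad T=\Big\lceil\frac{2\log L}{\sigma}\Big\rceil .$$

**Proposition 5.1** (Escape from a ball). *Take any initial population and any genome $z$, with loci in $[0,1]$. With probability $1-o(1)$, uniformly in these choices, the following implication holds. If for all $t\le T$*

*(i) every member of generation $t$ is within distance $2L^2$ of $z$, and*

*(ii) $p_t(d(\cdot,z)\le\delta L)\ge\frac12$,*

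*then $p_T(d(\cdot,z))\ge\delta L/A$.*

*Proof. Part 1: truncated reproductive values.* For each finite sequence $m$ of genomes, regarded as the successive mates of a lineage, we define deterministic functions $h^m$, $\tilde h^m$ and $\varphi^m$. For the empty sequence let $h=\tilde h=w$ and $\varphi(g,j)=w(g+j)$. Given the functions for $m$, put
$$y^m=\frac{h^m}{N^\eta h^m(z)},\qquad\chi^m=\frac1{1+y^m},\qquad\tilde\chi^m=\frac1{1+Ay^m}.$$
Then, with $X$ a child of $g$ and $b$, let
$$\begin{aligned}
h^{(b,m)}(g)&=w(g)\,\mathbb E[\chi^m(X)h^m(X)],\\
\tilde h^{(b,m)}(g)&=w(g)\,\mathbb E[\tilde\chi^m(X)\tilde h^m(X)],\\
\varphi^{(b,m)}(g,j)&=w(g+j)\,\mathbb E[\chi^m(X+j)\varphi^m(X,j)].
\end{aligned}\tag{6}$$
Thus $\varphi(g,j)$ is the value of a lineage that carries $j$ throughout, and it depends on $g$ only through $g+j$. Finally let $\Phi^m(g)=\sum_{j\in g\setminus z}\varphi^m(g,j)$. We drop the superscript where possible.

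We claim that
$$h(g)\le h(g+j)\le Ah(g).\tag{7}$$
This holds for $h=w$. If it holds for $h^m$, it holds for $f=\chi^mh^m$, which is an increasing concave function of $h^m$ vanishing at $0$. Let $j\notin g$, condition on the child's genome $x$ away from $j$, and put $\rho=f(x+j)/f(x)\in[1,A]$. Adding $j$ to $g$ multiplies the conditional mean of $f$ by $(1+\rho)/2$ if $j\notin b$, and by $2\rho/(1+\rho)$ if $j\in b$. Both factors lie in $[1,(1+A)/2]$. Since $(1+s)(1+A)/2=A$, (7) follows.

Consequently
$$\tilde\chi(g)\le\chi(g+j)\le\chi(g),\qquad1-\tilde\chi\le A(1-\chi).\tag{8}$$
If $m$ has length $n$, induction using (6) and (8) gives
$$\tilde h\le h,\qquad\tilde h(g)\le\varphi(g,j)\le(1+s)^{n+1}h(g),\tag{9}$$
$$\varphi(g,j)\ge(1+s)^{n+1}\tilde h(g)\quad\text{if $j$ occurs neither in $g$ nor in $m$.}\tag{10}$$

*Part 2: a uniform law of large numbers.* Let $\epsilon=2N^{-1/5}$. We show that, outside an event of probability $o(1)$, conditions (i) and (ii) imply
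$$\begin{aligned}
\mu_t(\chi h)&\ge q_t(\chi h)-\epsilon\, q_t(\chi h),\\
\mu_t(\tilde\chi\tilde h)&\le q_t(\tilde\chi\tilde h)+\epsilon\, q_t(\chi h),\\
\mu_t(\chi\Phi)&\ge q_t(\chi\Phi)-\epsilon\, q_t(\chi h)
\end{aligned}\tag{11}$$
for all $1\le t\le T$ and all $m=(m_t,\dots,m_{T-1})$ with $m_u$ in generation $u$. In the integrals with respect to $q_t$, the sequence $m$ is held fixed.

Condition on $\mathcal F_{t-1}$, and suppose that generation $t-1$ satisfies (i). Let $V$ consist of the loci at which some member of that generation differs from $z$, together with $\lceil2L^2T\rceil$ dummy loci outside $[0,1]$. Let $\mathcal M$ be the set of sequences of $T-t$ genomes that each differ from $z$ at no more than $2L^2$ loci, all in $V$. Since $|V|\le N^2$, we have $|\mathcal M|\le e^{L^4}$.

For $m\in\mathcal M$, let $F^m$ be any of the three nonnegative functions
$$\chi h/h(z),\qquad N^\eta-\tilde\chi\tilde h/h(z),\qquad\chi\Phi/h(z).$$
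By (9), $F^m(g)\le CL^2N^\eta(1+|g\setminus z|)$, so $q_t((F^m)^2)\le N^{4\eta}$. The mean of $N$ independent copies of a nonnegative variable $Y$ is below $\mathbb EY-x$ with probability at most $\exp(-Nx^2/(2\mathbb EY^2))$. Hence, except with probability $3\exp(L^4-N^{3/10}/2)$,
$$\mu_t(F^m)\ge q_t(F^m)-N^{-1/4}\qquad\text{for all }m\in\mathcal M.$$

Now let $m$ be a sequence of actual individuals, and assume (i). Let $J$ be the set of their mutations born in generation $t$ or later, so that $|J|\le2L^2T$. Relabelling $J$ by dummy loci turns $m$ into some $m^*\in\mathcal M$, and $F^m(g)=F^{m^*}(g)$ for genomes $g\subset[0,1]$ that avoid $J$. Under $q_t$ almost every genome avoids $J$. In generation $t$ at most $|J|$ individuals do not, and $F^{m^*}\le N^{2\eta}$ on that generation. Thus
$$\mu_t(F^m)\ge q_t(F^m)-2N^{-1/4}.$$
By (ii), a child lacks at most $2\delta L$ mutations of $z$ with probability at least $1/4$. For such a child $h\ge N^{-\eta/2}h(z)$ by (7). So $q_t(\chi h)\ge N^{-\eta}h(z)$, and (11) follows.

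*Part 3: averaging over mates.* The rest of the argument is pathwise. For a family $F=(F^m)$ put
$$\langle F\rangle_t=\frac1{W_t\cdots W_T}\sum_{m=(m_t,\dots,m_{T-1})}p_t(m_t)\cdots p_{T-1}(m_{T-1})\,\mu_t(F^m),$$
and define $[F]_t$ in the same way with $q_t$ in place of $\mu_t$. Then
$$\langle h\rangle_T=\langle\tilde h\rangle_T=1,\qquad\langle\Phi\rangle_T=p_T(|\cdot\setminus z|)\le p_T(d(\cdot,z)).$$
Moreover,
$$[\chi h]_t=\langle h\rangle_{t-1},\qquad[\tilde\chi\tilde h]_t=\langle\tilde h\rangle_{t-1},\qquad[\chi\Phi]_t\ge\langle\Phi\rangle_{t-1}+U(1+s)^{T-t+1}\langle\tilde h\rangle_{t-1}.\tag{12}$$
The two equalities restate (6). For the inequality, split $\Phi(X)$ into inherited and new mutations. Given parents $a,b$, an inherited locus $j\notin z$ contributes
$$\tfrac12(\mathbf 1_{j\in a}+\mathbf 1_{j\in b})\,\mathbb E[\chi(X+j)\varphi(X,j)].$$
By symmetry in $a,b$, these terms add up to $\langle\Phi\rangle_{t-1}$. By Mecke's formula for Poisson processes, the new mutations contribute $U\int_0^1\mathbb E[\chi(X+j)\varphi(X,j)]\,dj$, to which (8) and (10) apply.

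The first relations in (11) and (12) give $\langle h\rangle_t\ge(1-\epsilon)\langle h\rangle_{t-1}$, so $\langle\tilde h\rangle_t\le\langle h\rangle_t\le2$ for all $t\le T$. Summing the other two over $t$ gives
$$1\le\langle\tilde h\rangle_0+\sum_{t=1}^T\langle(1-\tilde\chi)\tilde h\rangle_t+2\epsilon T,\tag{13}$$
$$\langle\Phi\rangle_T\ge UL^2\langle\tilde h\rangle_0+\sum_{t=1}^T\langle(1-\chi)\Phi\rangle_t-2\epsilon T.\tag{14}$$
If $|g\setminus z|\le2\delta L$, then $h(g)\le N^{\eta/2}h(z)$ by (7), so $1-\tilde\chi(g)\le AN^{-\eta/2}$. Otherwise $\Phi(g)\ge2\delta L\,\tilde h(g)$ by (9). In both cases (8) yields
$$(1-\chi)\Phi\ge\frac{2\delta L}A\big(1-\tilde\chi-AN^{-\eta/2}\big)\tilde h .$$
Inserting this into (14) and using (13), we obtain $\langle\Phi\rangle_T\ge(2-o(1))\delta L/A$. ∎

### 5.2 Lower bound, second step: a slow population stays in place

**Lemma 5.2** (Confinement). *Suppose that $\Lambda_NT/L\to0$ along a subsequence. Then there are deterministic times $t_0$ and $\mathcal F_{t_0}$-measurable genomes $z$ such that, with probability tending to $1$ along it, generations $t_0,\dots,t_0+T$ satisfy (i) and (ii), and $p_{t_0+T}(d(\cdot,z))<\delta L/A$.*

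*Proof.* Put $G_t=S_t+\mathbb E[S_{t+1}\mid\mathcal F_t]+U+1$. By (5),
$$\operatorname{av}\mathbb EG_t\le2\Lambda_N+1=o(L/T).\tag{15}$$
Average (3) over the $N$ children. The first and last terms have total conditional mean $K_t+S_t+U$ and variance at most $CL^2/N$. The middle term is symmetric given the parents. So $K_{t+1}\le K_t+S_t+U+1$ with conditional probability at least $\frac12-o(1)$, and on that event (4) gives
$$\omega_{t+1}-\omega_t\le S_t+S_{t+1}+U+1.$$
The hypotheses of Lemma 4.1 therefore imply $G_t\ge c_0\sqrt{ry}/3$. With $C_1=\max(C_0,2,16/c_0^2)$, this has two consequences:

(a) $p_t\otimes p_t(d\ge C_1y)<e^{-y}$ whenever $G_t\le y\le\frac34L$;

(b) generation $t$ is $C_1(L+2G_t^2/L)$-narrow.

By (b) and Lemma 4.4 with a small constant $\theta$,
$$\mathbb E[D_{t+1}\mid\mathcal F_t]\le\tfrac45D_t+C(L+G_t^2/L).$$
Taking square roots and using Jensen's inequality and (15), we find
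$$\operatorname{av}\mathbb E\sqrt{D_t}\le C\sqrt L.\tag{16}$$

Let $\bar d=\min(d,L)$, and for probability measures put $\bar d(\nu,\nu')=\nu\otimes\nu'(\bar d)$. This quantity satisfies the triangle inequality. With $\kappa=1/(2C_1)$, statement (a) gives $p_t\otimes p_t(e^{\kappa\bar d})\le1+e^{G_t}$. If $X$ is a child of $a,b$, then $\bar d(X,g)$ is at most $\bar d(a,g)+\bar d(b,g)$ plus the number of new mutations. By the Jensen and Cauchy–Schwarz inequalities, the function $f(x)=p_t(\bar d(x,\cdot))$ therefore satisfies $q_{t+1}(e^{\kappa f/2})\le Ce^{G_t}$.

The relative entropy of $p_{t+1}$ with respect to $\mu_{t+1}$ is at most $\sigma S_{t+1}$. The entropy inequality thus gives
$$\tfrac\kappa2\,p_{t+1}(f)\le\sigma S_{t+1}+\log\mu_{t+1}(e^{\kappa f/2}),$$
and hence
$$\mathbb E\,\bar d(p_t,p_{t+1})\le C\,\mathbb EG_t.\tag{17}$$

By (15)–(17) and averaging over $t_0$, there is a $t_0$ for which
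$$\sum_{t=t_0}^{t_0+T}\mathbb E\,\bar d(p_t,p_{t+1})=o(L),\qquad\sum_{t=t_0}^{t_0+T}\mathbb E\sqrt{D_t}\le CT\sqrt L,\qquad\mathbb E\sqrt{D_{t_0+T}}\le C\sqrt L .$$
Choose $z$ in generation $t_0$ with
$$p_{t_0}(\bar d(\cdot,z))\le\bar d(p_{t_0},p_{t_0})\le2\bar d(p_{t_0},p_{t_0+1}).$$
The first bound shows that $L^{-1}\max_tp_t(\bar d(\cdot,z))\to0$ in probability, where $t$ ranges over the window. This gives (ii), and also that each generation has a member within distance $L$ of $z$. By the second bound, $D_t\le L^2$ throughout the window with probability $1-o(1)$, which gives (i). Finally, $d(\cdot,z)\le(1+D_t/L)\,\bar d(\cdot,z)$ on any generation with a member within distance $L$ of $z$. By the third bound, $p_{t_0+T}(d(\cdot,z))/L\to0$ in probability. ∎

### 5.3 Upper bound, first step: wide generations force a bottleneck

Put
$$k=\big\lceil\sqrt{\log L}\,\big\rceil,\qquad\Gamma=\big\lceil(4L/\sigma)^{1/(k-1)}\big\rceil,\qquad B=k^24^k,$$
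$$R'=(10\Gamma/\sigma)^2L,\qquad R=(3/c_0)^2R'.$$
Then $ce^k\le\Gamma\le Ce^k$ and $4L/\sigma\le\Gamma^{k-1}\le5L/\sigma$.

**Proposition 5.3** (Bottleneck). *Uniformly in the initial population, the probability is $o(1)$ that generations $0,\dots,k-1$ are all $R$-wide and more than $B$ members of generation $0$ have descendants in generation $k+1$.*

*Proof. Part 1: typical pedigrees.* Call the process $\mathcal P$. For a child of $a,b$, let $\xi$ be the subset of $a\triangle b$ that it inherits, and let $d=d(a,b)$. By Hoeffding's inequality, union bounds and Lemma 4.1, the following hold up to generation $k+1$ with probability $1-O(k/N)$:

- every child has $|\xi|\le d/2+\sqrt{dL}$ and at most $2L$ new mutations;
- every individual that has a child has weight at least $N^{-3}$;
- $\omega_{t+1}\ge\omega_t+2\sqrt{R'L}$ whenever generation $t$ is $R$-wide.

Let $\mathcal E$ be the intersection of these events with the event in the proposition. It suffices to show that $\mathbb P(\mathcal E)=o(1)$.

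On $\mathcal E$, a member of generation $t+1\le k$ whose parents are at distance less than $R'$ has at most $\omega_t+L/\sigma+\sqrt{R'L}+2L$ mutations, so its weight is less than $N^{-3}$. Hence on $\mathcal E$,
$$\text{each member of generations $1,\dots,k$ that has a child has parents at distance at least $R'$.}\tag{18}$$

*Part 2: the coupling.* Mark each member of generation $0$ with probability $\rho=4^{-k}/k$, independently of one another and of $\mathcal P$. We construct a second process $\mathcal P'$ up to generation $k$, with the same initial population and the same labels $1,\dots,N$. Primes refer to $\mathcal P'$. The construction assigns the following properties to labels:

- A *matched* label $i$ has $g_i'\supseteq g_i$.
- A *clean* label is matched, has no marked ancestor, and has $g_i'=g_i$.
- A *boosted* label in generation $t\ge1$ is matched and has $|g'_i|\ge|g_i|+\Gamma^{t-1}$.

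In generation $0$, all labels are matched, the unmarked ones are clean, and the marked ones count as boosted. Let $\beta_t$ and $\beta'_t$ be the total weights of the non-clean labels in $\mathcal P$ and $\mathcal P'$. Clean labels have the same fitness in both processes, so $(1-\beta_t)W_t=(1-\beta_t')W'_t$. For matched $i$ it follows that
$$p'_t(i)\ge(1-\beta_t')\,e^{\sigma(|g'_i|-|g_i|)}\,p_t(i).\tag{19}$$

The *data* of a child are its parent labels, its coins and its new mutations. Independently for each label of generation $t+1$, we try to pass its data in $\mathcal P$, with parents $a,b$, to $\mathcal P'$:

1. If $a$ or $b$ is not matched, reject.
2. Suppose that both are matched, at least one is boosted, and $d=d(g_a,g_b)\ge R'$. Reject if $|\xi|>d/2+\sqrt{dL}$. Otherwise reverse the coins at $\Gamma^t$ uniformly chosen loci of $(g_a\triangle g_b)\setminus\xi$. Accept the modified data with probability $(1-\beta'_t)^2$, multiplied by $e^{-\sigma/\Gamma}$ if $t=0$.
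3. In all other cases, accept the unmodified data with probability $(1-\beta_t')^2$.

Acceptance is decided by fresh uniform variables. Accepted labels are declared matched, those accepted in case 2 boosted, and those accepted with two clean parents clean. They have the stated properties, since each reversed coin adds a mutation.

The subprobability law of the accepted data is dominated by the correct law of a child in $\mathcal P'$. In case 3 this follows from (19). In case 2, Lemma 4.2 applies because $\Gamma^t\le5L/\sigma\le\sqrt{R'L}$, and it bounds the density of the modified coins by $\exp(\sigma\Gamma^{t-1})$. For $t\ge1$ the boosted parent supplies this factor through (19). For $t=0$ the factor $e^{-\sigma/\Gamma}$ cancels it.

On rejection, we draw the data in $\mathcal P'$ from the normalised remainder of the correct law. Each of $\mathcal P$ and $\mathcal P'$ then follows the dynamics of Section 2, conditionally on the joint past and the marks.

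*Part 3: the non-clean labels stay light.* In either process, call a label a *founder* if it is not clean although both its parents in that process are. Condition on the joint history up to generation $u$.

Given also the data of generation $u+1$ in $\mathcal P$, each label is a founder in $\mathcal P$ with probability at most $2\beta'_u$. Given instead the data of generation $u+1$ in $\mathcal P'$, a label with clean parents $a,b$ was accepted with probability
$$\frac{(1-\beta'_u)^2\,p_u(a)p_u(b)}{p'_u(a)p'_u(b)}=(1-\beta_u)^2 .$$
So it is a founder in $\mathcal P'$ with probability at most $2\beta_u$.

Draw an individual from $p_t$. If it is not clean, its pedigree, itself included, contains a marked individual or a founder. The pedigree has $2^{t-u-1}$ positions in generation $u+1$. Given the joint history up to generation $u+1$, the expected number of these positions held by a given label depends only on that generation of $\mathcal P$. Hence
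$$\mathbb E\beta_t\le2^t\rho+\sum_{u<t}2^{t-u}\,\mathbb E\beta'_u .$$
The same argument applies with the two processes exchanged. By induction,
$$\max(\mathbb E\beta_t,\mathbb E\beta'_t)\le4^t\rho.\tag{20}$$

*Part 4: a surviving marked line is heavy.* Given $\mathcal P$, on $\mathcal E$, some marked individual has a descendant in generation $k+1$, except with probability $(1-\rho)^B\le e^{-k}$. Choose such a line of descent as a function of $\mathcal P$ and the marks, and let $i$ be its member in generation $k$.

On $\mathcal E$, the label $i$ can fail to be matched only if a uniform variable causes a rejection in its pedigree. The uniform variables of step $u$ are independent of $\mathcal P$, the marks and $\beta'_u$. By (20), this failure has probability at most
$$2^{k-1}\sigma/\Gamma+\sum_{u<k}2^{k-u}\,\mathbb E\beta_u'\le C2^k/\Gamma+4^k\rho .$$
If $i$ is matched, then by (18) every member of the line up to $i$ is boosted. Since $\Gamma^{k-1}\ge4L/\sigma$, inequality (19) gives
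$$1\ge p'_k(i)\ge(1-\beta'_k)N^4N^{-3}.$$
So $\beta_k'\ge\frac12$, which by (20) has probability at most $2\cdot4^k\rho$. Altogether,
$$\mathbb P(\mathcal E)\le e^{-k}+C2^k/\Gamma+3/k=o(1).\qquad∎$$

### 5.4 Upper bound, second step: counting mutations through bottlenecks

**Lemma 5.4** (The speed limit). *For large $N$ we have $\Lambda_N\le CB\Gamma L\le L\exp(3\sqrt{\log L})$.*

*Proof.* Let $t_n=n(k+1)$. Call $n$ a *bottleneck* if at most $B$ members of generation $t_n$ have descendants in generation $t_{n+1}$. Let $\tau_n=t_l$, where $l$ is the last bottleneck before $n$, and let $\tau_n=0$ if there is none. Then $\tau_n$ is $\mathcal F_{t_n}$-measurable.

Let $I_n$ be the set of mutations born up to generation $\tau_n$, and put
$$Q_n=M^{I_n}_{t_n},\qquad Y_n=D^{I_n}_{t_n}.$$
Consider an individual in generation $t_m$. If $n<m$ is a bottleneck, its mutations born in $(\tau_n,t_n]$ come from at most $B$ ancestors in generation $t_n$. Therefore
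$$M_{t_m}\le Q_m+B\sum_{n<m,\ n\text{ a bottleneck}}Q_n.\tag{21}$$

Apply Lemma 4.4 with $\theta=1/\Gamma$ at the times $t_n\le t<t_{n+1}$, once with $I=I_n$ and once with $I$ the set of all mutations born up to $t_n$. Let $Z_n$ be the sum of the resulting $2(k+1)$ errors. Since $k/\Gamma\to0$, iterating the bounds of that lemma gives
$$\mathbb E[Z_n\mid\mathcal F_{t_n}]\le Ck\,(Y_n/\Gamma+\Gamma L).\tag{22}$$

If $n$ is a bottleneck, then $Q_{n+1}\le Z_n$ and $Y_{n+1}\le Z_n$. If it is not, then $Q_{n+1}\le Q_n+Z_n$ and $Y_{n+1}\le Y_n+Z_n$. If one of the generations $t_n,\dots,t_n+k-1$ is $R$-narrow, we also have
$$Y_{n+1}\le\tfrac34Y_n+R+Z_n .$$
By Proposition 5.3, the conditional probability of having neither a bottleneck nor such a narrow generation is $o(1)$. With (22) this yields
$$\mathbb EY_{n+1}\le\big(\tfrac34+o(1)\big)\mathbb EY_n+C\Gamma^2L .$$
As $Y_0=0$, we get $\mathbb EY_n\le C\Gamma^2L$, and then $\mathbb EZ_n\le Ck\Gamma L$, for all $n$.

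The bounds on $Q_{n+1}$ combine to
$$Q_{n+1}+Q_n\mathbf 1_{\{n\text{ a bottleneck}\}}\le Q_n+Z_n.$$
Summing over $n<m$ and using (21), we find
$$\mathbb EM_{t_m}\le B\sum_{n<m}\mathbb EZ_n\le CB\Gamma L\,t_m.$$
Finally, $B\Gamma\le Ck^2(4e)^k$ and $\log(4e)<3$. ∎

## 6 Discussion

Theorem 1 confirms the exponent in the logarithmic law predicted by Neher et al. (2010) and Weissman and Barton (2012), for the Wright–Fisher model with fixed $s$ and $U$. Free recombination increases the rate of adaptation by an unbounded factor, as the Fisher–Muller argument suggests. Yet the sexual and the asexual rate are both $(\log N)^{1+o(1)}$, far below the linear growth that independent fixation would give. Because the bounds involve iterated logarithms, they should not be read as numerical estimates for realistic population sizes.

The order $\log N$ given by (1) lies between our two bounds. The lower bound loses a factor $\log\log N$ because it guarantees only one gain of order $\log N$ in the time that new mutations need to become numerous. The upper bound loses the amplification factor $\Gamma$ and the bottleneck size $B$. We do not know whether either loss reflects the true behaviour of the model.

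The proofs use free recombination in every generation, in particular in Lemmas 4.1, 4.2 and 4.4. Facultative sex, and linear chromosomes as studied by Weissman and Hallatschek (2014), would require further arguments.
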